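\documentclass[10pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\dx}{\mathrm dx}
\newcommand{\dv}{\mathrm dv}
\newcommand{\dt}{\mathrm dt}
\newcommand{\ds}{\mathrm ds}
\newcommand{\dsg}{\mathrm d\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\one}{\mathbf 1}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\ov}{\overline}
\newcommand{\calO}{\mathcal O}
\newcommand{\calR}{\mathcal R}
\newcommand{\calT}{\mathcal T}
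\newcommand{\calU}{\mathcal U}
\newcommand{\frkB}{\mathfrak B}
\newcommand{\frkM}{\mathfrak M}
\newcommand{\scrB}{\mathscr B}
\newcommand{\scrD}{\mathscr D}
\newcommand{\scrE}{\mathscr E}
\newcommand{\scrH}{\mathscr H}

\title[A short existence proof for the BGK equation in a slab]{A short proof of large-data existence for the BGK equation with physical collision frequency in a slab}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Choi and Song on global renormalized solutions of the BGK equation in a slab, with collision frequency equal to the density. The data have only finite mass, energy, and entropy, and the walls carry inflow or Maxwell conditions. The proof rests on the fact that the problem is linear once the macroscopic fields are known. Koml\'os' theorem lets us replace the approximate solutions by Ces\`aro means that converge almost everywhere. The passage to the limit then becomes a lemma on a scalar linear differential equation, applied on each characteristic. We use one approximation and treat both boundary conditions together. Weak limits of renormalized equations, trace theorems, and the biting lemma are not needed, and an explicit test function controls the energy tails.
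\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The BGK equation in a slab}

Let $I=(-\frac12,\frac12)$, $\calO=I\times\R^3$, and $\calT=\p_t+v_1\p_x$. We study the relaxation model of Bhatnagar, Gross, and Krook \cite{BGK54} in the form
\begin{equation}\label{eq:bgk}
\calT f=\rho_f(M[f]-f)\quad\text{in }(0,\infty)\times\calO,\qquad f(0)=f_0.
\end{equation}
The macroscopic fields and the local Maxwellian are given by
\[
m_f:=\int_{\R^3}(1,v,|v|^2)f\,\dv=\big(\rho_f,\ \rho_fu_f,\ \rho_f(|u_f|^2+3\theta_f)\big),\qquad
M[f]=\frac{\rho_f}{(2\pi\theta_f)^{3/2}}\exp\Big(-\frac{|v-u_f|^2}{2\theta_f}\Big),
\]
with $u_f$, $\theta_f$, and $M[f]$ set to zero where $\rho_f=0$. Thus $M[f]-f$ is orthogonal to the collision invariants $1,v,|v|^2$. If $\rho_f>0$, the Cauchy--Schwarz inequality is strict, so $m_f$ lies in the open set
\[
\calU=\{(\rho,j,E)\in\R\times\R^3\times\R:\ \rho>0,\ \rho E>|j|^2\}.
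\]
On $\calU$ the Maxwellian is a smooth function of the moments.

\subsection{Previous results}

For a constant collision frequency, Perthame \cite{Per89} constructed global solutions for large data. For frequencies that depend on the density, there are theories near equilibrium \cite{Yun10}, for large amplitudes with small relative entropy \cite{BKLY}, and near vacuum \cite{PY26}. Large-data existence for \eqref{eq:bgk} is due to Choi and Song \cite{CS26}, and theirs is the only proof we know of.

Their argument has two parts. The first prevents the energy from escaping to large velocities. It derives a bound on $\rho^2\theta$ from an estimate of Bony type \cite{Bon87,Cer92}, and uses this bound to propagate a de la Vall\'ee Poussin weight adapted to the data. The second part passes to the limit in the manner of DiPerna and Lions \cite{DL89}. It takes weak limits of a family of renormalized equations, renormalizes these limits again, and dominates the gain terms by a limiting dissipation measure. The walls are handled by Mischler's trace theory \cite{Mis10} and, in the Maxwell case, by the biting lemma. The approximate solutions are themselves obtained by an earlier compactness argument.

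We keep the strategy of the first part and shorten each of its steps. We replace the second part, and we remove the earlier compactness argument.

\subsection{Main result}

We write $\jv^2=1+|v|^2$ and $X=L^1(\calO,\jv^2\dx\dv)$, and we assume
\begin{equation}\label{eq:data}
f_0\ge0,\qquad \iint_\calO f_0(\jv^2+|\log f_0|)\,\dx\dv<\infty.
\end{equation}
The outgoing and incoming parts of the boundary are
\[
\Sigma_\pm=\{(x,v):\ |x|=\tfrac12,\ \pm xv_1>0\},
\]
with the measure $\dsg=|v_1|\dv$ on each wall. The traces of $f$ on them are denoted by $f^\pm$. An index $b\in\{l,r\}$ selects the left or the right wall. Let $\frkM(v)$ be a centered Maxwellian such that $\dd\mu=\frkM|v_1|\dv$ is a probability measure on each half-space $\{\pm v_1>0\}$. Both boundary conditions have the form
\begin{equation}\label{eq:bc}
f^-=g+\calR f^+\quad\text{a.e. on }(0,\infty)\times\Sigma_-.
\end{equation}
\begin{enumerate}
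\item[\textbf{(In)}] Here $\calR=0$, and $g\ge0$ satisfies $\int_0^\infty\int_{\Sigma_-}g(\jv^2+|\log g|)\,\dsg\dt<\infty$. In this case $\frkM$ is only an auxiliary function, and we put $\alpha_l=\alpha_r=1$.
\item[\textbf{(Max)}] Here $g=0$, the coefficients $\alpha_l,\alpha_r\in(0,1]$ are given, and
\[
(\calR\phi)_b(v)=(1-\alpha_b)\phi_b(-v_1,v_2,v_3)+\alpha_b\frkM(v)J_b[\phi],\qquad J_b[\phi]=\int\phi_b\,|v_1|\,\dv.
\]
The last integral runs over the outgoing velocities at the wall $b$.
\end{enumerate}

Let $\frkB$ be the set of $\beta\in C^1([0,\infty))$ such that $\beta(0)=0$ and $(1+z)\beta'(z)$ is bounded. Such functions grow at most linearly.

\begin{definition}
A nonnegative $f\in L^\infty(0,\infty;L^1(\calO))$, with traces $f^\pm$ satisfying \eqref{eq:bc}, is a \emph{renormalized solution} of \eqref{eq:bgk} if the following holds. For all $t>0$, $\beta\in\frkB$, and $\varphi\in C_c^\infty([0,t]\times\ov\calO)$,
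\begin{equation}\label{eq:ren}
\begin{aligned}
&\iint_\calO\big(\beta(f(t))\varphi(t)-\beta(f_0)\varphi(0)\big)\dx\dv
+\int_0^t\Big(\int_{\Sigma_+}\beta(f^+)\varphi\,\dsg-\int_{\Sigma_-}\beta(f^-)\varphi\,\dsg\Big)\ds\\
&\qquad=\int_0^t\iint_\calO\big(\beta(f)\calT\varphi+\beta'(f)\rho_f(M[f]-f)\varphi\big)\dx\dv\ds,
\end{aligned}
\end{equation}
and all the integrals converge absolutely.
\end{definition}

Put $h(z)=z\log z-z+1\ge0$ and $d(y,z)=(y-z)(\log y-\log z)$. We set $d(0,0)=0$, and $d=\infty$ if exactly one argument vanishes. Then $d$ is convex, lower semicontinuous, and homogeneous of degree one. The entropies, the collision dissipation, and the Darroz\`es--Guiraud information are
\begin{gather*}
\scrH[f]=\iint_\calO f\log f\,\dx\dv,\qquad \scrH_\frkM[f]=\iint_\calO f\log\frac f\frkM\,\dx\dv,\\
D[f]=d(\rho_ff,\rho_fM[f]),\qquad \scrD[f]=\iint_\calO D[f]\,\dx\dv,\qquad
\scrE_b[\phi]=\int h\Big(\frac{\phi_b}\frkM\Big)\dd\mu-h(J_b[\phi]).
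\end{gather*}
The affine part of $h$ cancels in $\scrE_b$, so that $\scrE_b[\phi]=\int\phi_b\log\big(\phi_b/(J_b[\phi]\frkM)\big)|v_1|\,\dv$. This is a nonnegative convex functional of $\phi$, by Jensen's inequality and the joint convexity of $y\log(y/z)$.

\begin{theorem}[Choi--Song {\cite[Theorem 1.1]{CS26}}]\label{thm:main}
Assume \eqref{eq:data}, and either \textbf{(In)} or \textbf{(Max)}. Then \eqref{eq:bgk} has a global renormalized solution $f\in C([0,\infty);X)$ with the following properties for every $t\ge0$.
\begin{enumerate}
\item[\textbf{(In)}] For $\psi\in\{1,v_1,v_2,v_3,|v|^2\}$,
\begin{equation}\label{eq:bal}
\iint_\calO\psi f(t)\,\dx\dv+\int_0^t\int_{\Sigma_+}\psi f^+\dsg\ds=\iint_\calO\psi f_0\,\dx\dv+\int_0^t\int_{\Sigma_-}\psi g\,\dsg\ds.
\end{equation}
Moreover,
\begin{equation}\label{eq:entin}
\scrH[f(t)]+\int_0^t\scrD[f]\,\ds+\int_0^t\int_{\Sigma_+}f^+\log f^+\,\dsg\ds\le\scrH[f_0]+\int_0^t\int_{\Sigma_-}g\log g\,\dsg\ds.
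\end{equation}
\item[\textbf{(Max)}] The mass of $f(t)$ equals that of $f_0$, and
\begin{equation}\label{eq:entmax}
\scrH_\frkM[f(t)]+\int_0^t\big(\scrD[f]+\alpha_l\scrE_l[f^+]+\alpha_r\scrE_r[f^+]\big)\ds\le\scrH_\frkM[f_0].
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{Main ideas of the proof}

We solve $\calT f_n=a_n(M[f_n]-f_n)$, where $0\le a_n\le\rho_{f_n}$ is a cutoff that makes the collision operator Lipschitz. This is the inner approximation of \cite[Appendix A]{CS26}. Our estimates are uniform in this cutoff, so no outer approximation is needed.

\subsubsection{Compensated estimates}
One weight, $1+(v_1+\Lambda x)^2+v_2^2+v_3^2$, is a collision invariant and turns $\calR$ into a strict contraction. It yields the approximate solutions, the energy bound, and the trace bound. It combines the multipliers $\jv^2$ and $xv_1$ that are used separately in \cite{CS26}; see also \cite{AM94}. Following Serre \cite{Ser18}, we read Bony's quantity as a Jacobian, and we bound its integral by an area. This does not involve the boundary condition. The bound on $a_n\rho_{f_n}\theta_{f_n}$ then follows from the isotropy of the Maxwellian, as in \cite{CS26}.

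\subsubsection{Energy tails}
We test the equation with $\jv^2-\jv^{2-2\e}$. Collisions produce this moment at a rate of at most $4\e a_n\rho_{f_n}\theta_{f_n}$, so it stays small when $\e$ is small. The combination of Jensen's inequality with a Gaussian variance in this step comes from \cite{CS26}. Comparing the energy with a slightly subquadratic moment is familiar from the homogeneous Boltzmann equation \cite{Lu99}.

\subsubsection{Ces\`aro means along characteristics}
This is the main new step. Velocity averaging makes $a_n$ and $M[f_n]$ converge, and what remains of the problem is linear in $f_n$, with convex entropies. We may therefore pass to Ces\`aro means. By Koml\'os' theorem these converge almost everywhere, even for the Maxwell traces and the dissipation, which are only known to be bounded in $L^1$. We can then fix one characteristic and pass to the limit in Duhamel's formula (Lemma \ref{lem:ode}). The limit is absolutely continuous along characteristics, so its traces are endpoint values and every renormalization follows from the chain rule.

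The exponential formulation and the entropy splitting \eqref{eq:split} are classical \cite{DL89}. That the Darroz\`es--Guiraud information prevents concentration in velocity at the wall is Mischler's idea \cite{Mis10}. Koml\'os' theorem has been applied to approximate solutions of the Euler equations in \cite{FLM20}. Apart from textbook analysis, we quote only the averaging lemma and Koml\'os' theorem, both stated in Section \ref{sec:limit}. No result of \cite{CS26} is assumed.

Sections \ref{sec:comp} and \ref{sec:ui} contain the uniform estimates, and Section \ref{sec:limit} the passage to the limit. The fixed point argument for the approximate problem is in Appendix \ref{app}. Constants $C_T$ depend on $T$ and the data, but not on $n$ or $\e$.

\section{Compensated estimates in the slab}\label{sec:comp}

\subsection{Free flights and approximate solutions}

For $(y,v)\in\R\times\R^3$ with $v_1\ne0$, consider the compact segment
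\[
\ell=\{(s,y+sv_1,v):\ s\ge0,\ |y+sv_1|\le\tfrac12\}.
\]
We call it a \emph{flight} if it is nonempty, and we measure sets of flights by $\dd\ell=\dd y\,\dv$. A flight starts at time zero or on $\Sigma_-$, and it ends on $\Sigma_+$. The measure $\dd\ell$ corresponds to $\dx\dv$ on each time slice and to $\dt\,\dsg$ on $(0,\infty)\times\Sigma_\pm$. The integral of a function over $(0,\infty)\times\calO$ equals $\int(\int_\ell\,\cdot\,\ds)\,\dd\ell$.

Suppose that $F$ is absolutely continuous on almost every flight. Then $\calT F$ denotes its derivative along flights, and $F(t)$ and $F^\pm$ denote its values at the corresponding points. Integrating first along each flight and then over all flights gives
\begin{equation}\label{eq:green}
\iint_\calO F(t)\,\dx\dv+\int_0^t\int_{\Sigma_+}F^+\dsg\ds
=\iint_\calO F(0)\,\dx\dv+\int_0^t\int_{\Sigma_-}F^-\dsg\ds+\int_0^t\iint_\calO\calT F\,\dx\dv\ds,
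\end{equation}
provided that the three integrals on the right converge absolutely. In that case those on the left do too. Applying this to $F\varphi$, with $\varphi$ a test function, shows that $\calT F$ is also the distributional derivative when $F$ and $\calT F$ are locally integrable.

Choose $\chi_n\in C_c^\infty(\calU)$ with $0\le\chi_n\le1$, such that on any given compact subset of $\calU$ we have $\chi_n=1$ for all large $n$. The approximate problem is
\begin{equation}\label{eq:approx}
\calT f_n=Q_n:=a_n(M_n-f_n),\qquad f_n(0)=f_0,\qquad f_n^-=g+\calR f_n^+,
\end{equation}
where $M_n=M[f_n]$ and $a_n=\rho_{f_n}\chi_n(m_{f_n})$. We abbreviate the fields of $f_n$ by $m_n,\rho_n,u_n,\theta_n$.

\begin{proposition}\label{prop:approx}
For each $n$, problem \eqref{eq:approx} has a solution $f_n\ge0$ that is absolutely continuous on almost every flight. For every $T$, the functions $\jv^2f_n$ and $\jv^2f_n^\pm$ are integrable on $(0,T)\times\calO$ and $(0,T)\times\Sigma_\pm$, respectively.
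\end{proposition}

The proof is in Appendix \ref{app}. For fixed $n$ the rate $a_n$ is bounded, so $\jv^2Q_n$ is integrable on $(0,T)\times\calO$. Hence \eqref{eq:green} applies directly to $F=\psi f_n$ whenever $\psi$ is smooth and $|\psi|+|\calT\psi|\le C\jv^2$.

\subsection{Energy and boundary fluxes}

\begin{lemma}\label{lem:W}
There are $\Lambda>0$, $C_0\ge1$, and $\kappa<1$ such that $W=1+(v_1+\Lambda x)^2+v_2^2+v_3^2$ satisfies
\[
C_0^{-1}\jv^2\le W\le C_0\jv^2,\qquad|\calT W|\le C_0W\qquad\text{on }\ov\calO,
\]
and, for all $\phi\ge0$,
\begin{equation}\label{eq:contr}
\int_{\Sigma_-}W\,\calR\phi\,\dsg\le\kappa\int_{\Sigma_+}W\phi\,\dsg.
\end{equation}
\end{lemma}

\begin{proof}
The pointwise bounds hold for any $\Lambda$, with $C_0$ depending on $\Lambda$. The inequality \eqref{eq:contr} is trivial in case \textbf{(In)}, so consider \textbf{(Max)}. On $\Sigma_\pm$ the weight equals $W_\pm=\jv^2+\Lambda^2/4\pm\Lambda|v_1|$. Take $\Lambda$ so large that $\Lambda\int|v_1|\,\dd\mu\ge\int\jv^2\dd\mu$. Then $\int W_-\,\dd\mu\le\Lambda^2/4\le W_+-\jv^2$. The wall $b$ contributes to the left side of \eqref{eq:contr} the integral of $\phi_b$ against
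\[
(1-\alpha_b)W_-+\alpha_b\int W_-\,\dd\mu\le W_+-\alpha_b\jv^2\le(1-\alpha_b/C_0)W_+.\qedhere
\]
\end{proof}

Apply \eqref{eq:green} to $e^{-C_0t}Wf_n$. Since $\int WQ_n\,\dv=0$, the last term is nonpositive. By \eqref{eq:contr}, the reflected flux is at most $\kappa$ times the outgoing flux. Therefore
\begin{equation}\label{eq:energy}
\sup_{0\le t\le T}\|f_n(t)\|_X+\int_0^T\int_{\Sigma_+}\jv^2f_n^+\,\dsg\dt\le C_T.
\end{equation}

\subsection{The Bony estimate and the thermal energy}

\begin{lemma}\label{lem:bony}
Let $\rho,e\ge0$ and $j$ be functions on $(0,T)\times I$ with $j^2\le\rho e$ and $\int_I(\rho+e)\,\dx\le A$ for almost every $t$. If $\p_t\rho+\p_xj=0$ and $\p_tj+\p_xe=0$ in the sense of distributions, then
\[
\int_0^T\int_I(\rho e-j^2)\,\dx\dt\le(2+T)^2A^2.
\]
\end{lemma}

\begin{proof}
Fix a closed rectangle $S\subset(0,T)\times I$ of spatial width $w$. Mollify the three functions at a small scale $\delta$, and add $\delta$ to $\rho$ and $e$. On $S$ the new functions, denoted by the same letters, are smooth and solve the same equations. They satisfy $j^2<\rho e$, and the integral bound holds with $A_\delta=A+2\delta$. The two equations say that
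\[
\begin{pmatrix}e&-j\\-j&\rho\end{pmatrix}=\nabla_{t,x}\Psi
\]
for a smooth map $\Psi:S\to\R^2$. This matrix is positive definite and $S$ is convex, so $\Psi$ is injective. Hence $\iint_S(\rho e-j^2)\,\dx\dt$ is the area of $\Psi(S)$.

For each component $p$ of $\Psi$, both $\int|\p_xp|\,\dx$ and $\int|\p_tp|\,\dx$ are at most $A_\delta$ at every time. Thus $p$ stays within $A_\delta$ of its spatial mean, and this mean varies by at most $TA_\delta/w$. It follows that $\Psi(S)$ lies in a square of side $(2+T/w)A_\delta$. Let $\delta\to0$ using Fatou's lemma, and then let $S$ exhaust $(0,T)\times I$.
\end{proof}

\begin{proposition}\label{prop:therm}
For every $T>0$, we have $\int_0^T\int_Ia_n\rho_n\theta_n\,\dx\dt\le C_T$.
\end{proposition}

\begin{proof}
The moments $(\rho,j,e)=\int(1,v_1,v_1^2)f_n\,\dv$ satisfy the hypotheses of Lemma \ref{lem:bony}, by \eqref{eq:energy} and the conservation of mass and momentum in \eqref{eq:approx}. Put $P_n=\int(v_1-u_{n,1})^2f_n\,\dv$, so that $\rho e-j^2=\rho_nP_n$. Since $M_n$ is isotropic about $u_n$,
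\[
\int_{\R^3}v_1^2Q_n\,\dv=a_n(\rho_n\theta_n-P_n).
\]
Now use \eqref{eq:green} for $v_1^2f_n$, together with \eqref{eq:energy}, $a_n\le\rho_n$, and Lemma \ref{lem:bony}:
\[
\int_0^T\int_Ia_n\rho_n\theta_n\,\dx\dt\le C_T+\int_0^T\int_I\rho_nP_n\,\dx\dt\le C_T.\qedhere
\]
\end{proof}

\section{Uniform integrability of the kinetic energy}\label{sec:ui}

\subsection{The entropy inequality}

Put $\eta(f)=\frkM h(f/\frkM)\ge0$ and $D_n=d(a_nf_n,a_nM_n)$. To treat both boundary conditions at once, define
\[
\begin{array}{lll}
\textbf{(In)}&\displaystyle\scrB[\phi]=\int_{\Sigma_+}\eta(\phi)\,\dsg,&\displaystyle H(t)=\iint_\calO\eta(f_0)\,\dx\dv+\int_0^t\int_{\Sigma_-}\eta(g)\,\dsg\ds,\\[12pt]
\textbf{(Max)}&\scrB[\phi]=\alpha_l\scrE_l[\phi]+\alpha_r\scrE_r[\phi],&\displaystyle H(t)=\iint_\calO\eta(f_0)\,\dx\dv.
\end{array}
\]
In both cases $\scrB$ is nonnegative and convex, and $H(t)$ is finite.

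\begin{lemma}\label{lem:ent}
For all $n$ and $t\ge0$,
\begin{equation}\label{eq:ent}
\iint_\calO\eta(f_n(t))\,\dx\dv+\int_0^t\iint_\calO D_n\,\dx\dv\ds+\int_0^t\scrB[f_n^+]\,\ds\le H(t).
\end{equation}
\end{lemma}

\begin{proof}
Let $h_L$ be the convex function with $h_L(1)=0$ and $h_L'(z)=\max\{-L,\min\{\log z,L\}\}$. Then $0\le h_L\uparrow h$ as $L\to\infty$. Since $h_L'$ is bounded, we may apply \eqref{eq:green} to $F=\frkM h_L(f_n/\frkM)$. We have
\[
\calT F=-a_n(f_n-M_n)\big(h_L'(f_n/\frkM)-h_L'(M_n/\frkM)\big)+h_L'(M_n/\frkM)\,Q_n.
\]
The first term is nonpositive and tends pointwise to $-D_n$. On the set $\{a_n>0\}$, the function $\log(M_n/\frkM)$ is a combination of collision invariants with coefficients bounded in terms of $n$. By dominated convergence, the integral of the second term therefore tends to zero.

In case \textbf{(In)}, $F^-\le\eta(g)$ and $F^+\uparrow\eta(f_n^+)$. In case \textbf{(Max)}, the boundary condition and the convexity of $h_L$ give
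\[
\int_{\Sigma_+}F^+\dsg-\int_{\Sigma_-}F^-\dsg\ge\sum_b\alpha_b\Big(\int h_L\Big(\frac{(f_n^+)_b}\frkM\Big)\dd\mu-h_L(J_b[f_n^+])\Big).
\]
The right side is nonnegative by Jensen's inequality, and it tends to $\scrB[f_n^+]$ for almost every time. In both cases Fatou's lemma yields \eqref{eq:ent} as $L\to\infty$.
\end{proof}

We shall use the dissipation through the inequality
\begin{equation}\label{eq:split}
z\le Ky+\frac{d(y,z)}{\log K}\qquad(y,z\ge0,\ K>1).
\end{equation}
It holds because $z>Ky$ implies $z-y\le d(y,z)/\log K$.

\subsection{Energy tails}

For $0<\e<1$, put $\psi_\e(v)=\jv^2-\jv^{2-2\e}$.

\begin{lemma}\label{lem:gap}
For $0\le F\in L^1(\R^3,\jv^2\dv)$, we have $\int_{\R^3}\psi_\e(M[F]-F)\,\dv\le4\e\rho_F\theta_F$.
\end{lemma}

\begin{proof}
By homogeneity we may assume $\rho_F=1$. Set $Z=1+|u_F|^2+3\theta_F$ and $r=\jv^2/Z$. The function $r$ has mean one under both $F\,\dv$ and $M[F]\,\dv$. Under the Gaussian its variance is
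\[
V=\frac{4\theta_F|u_F|^2+6\theta_F^2}{Z^2}\le\frac{4\theta_F}Z.
\]
Jensen's inequality gives $\int r^{1-\e}F\,\dv\le1$. The tangent inequality $r^{-\e}\ge1-\e(r-1)$, multiplied by $r$, gives $\int r^{1-\e}M[F]\,\dv\ge1-\e V$. Since $Z\ge1$,
\[
\int_{\R^3}\psi_\e(M[F]-F)\,\dv=Z^{1-\e}\int_{\R^3}r^{1-\e}(F-M[F])\,\dv\le\e VZ^{1-\e}\le4\e\theta_F.\qedhere
\]
\end{proof}

We call a family \emph{uniformly integrable} if it is bounded in $L^1$, equi-integrable, and tight. This property passes to convex combinations and to almost everywhere limits. By Vitali's theorem, it turns convergence almost everywhere into convergence in $L^1$.

\begin{proposition}\label{prop:ui}
For every $T>0$, the family $\{\jv^2f_n(t):n\ge1,\ 0\le t\le T\}$ is uniformly integrable on $\calO$. In case \textbf{(In)}, the family $\{\jv^2f_n^+\}$ is uniformly integrable on $(0,T)\times\Sigma_+$.
\end{proposition}

\begin{proof}
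Let $\alpha=\min\{\alpha_l,\alpha_r\}$. For $\phi\ge0$, the definition of $\calR$ gives
\[
\int_{\Sigma_-}\psi_\e\,\calR\phi\,\dsg\le(1-\alpha)\int_{\Sigma_+}\psi_\e\phi\,\dsg+\Big(\int\psi_\e\,\dd\mu\Big)\int_{\Sigma_+}\phi\,\dsg.
\]
Apply \eqref{eq:green} to $\psi_\e f_n$, and use \eqref{eq:energy}, Lemma \ref{lem:gap}, and Proposition \ref{prop:therm}. For $t\le T$ we obtain
\begin{align*}
&\iint_\calO\psi_\e f_n(t)\,\dx\dv+\alpha\int_0^t\int_{\Sigma_+}\psi_\e f_n^+\,\dsg\ds\\
&\qquad\le\iint_\calO\psi_\e f_0\,\dx\dv+\int_0^T\int_{\Sigma_-}\psi_\e g\,\dsg\ds+C_T\int\psi_\e\,\dd\mu+C_T\,\e.
\end{align*}
The right side does not depend on $n$ or $t$, and it tends to zero with $\e$ by dominated convergence. Since $\psi_\e\ge\frac12\jv^2$ where $\jv^{2\e}\ge2$, the energy tails are uniformly small. On bounded sets of velocities, equi-integrability follows from \eqref{eq:ent}, because $\eta(z)/z\to\infty$ as $z\to\infty$, uniformly in $v$.
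\end{proof}

\section{Construction of a renormalized solution}\label{sec:limit}

For any sequence $(y_n)$ we write $\ov y_N=\frac1N\sum_{n=1}^Ny_n$. We shall use the elementary fact that
\begin{equation}\label{eq:ces}
y_n\ge0,\quad\ov y_N\to y<\infty,\quad c_n\to c\in\R\qquad\Longrightarrow\qquad\frac1N\sum_{n=1}^Nc_ny_n\to cy.
\end{equation}
The two results that we quote are the following.

\begin{theorem}[Velocity averaging \cite{GLPS88}; see also \cite{DL89} and {\cite[Section 5.3]{CIP94}}]\label{thm:avg}
Let the functions $G_n(t,\mathbf x,v)$ be supported in a fixed compact subset of $(0,T)\times\R^3\times\R^3$. If $(G_n)$ and $(\p_tG_n+v\cdot\nabla_{\mathbf x}G_n)$ are relatively weakly compact in $L^1$, then $(\int G_n\,\dv)$ is relatively compact in $L^1((0,T)\times\R^3)$.
\end{theorem}

\begin{theorem}[Koml\'os \cite{Kom67}]\label{thm:komlos}
For every bounded sequence in $L^1$ of a finite measure space, there are a subsequence and an integrable function $y$ with the following property. The Ces\`aro means of this subsequence, and of each further subsequence, converge to $y$ almost everywhere.
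\end{theorem}

By diagonal extraction, Theorem \ref{thm:komlos} applies simultaneously to finitely many sequences on $\sigma$-finite spaces. It is enough that each is bounded in $L^1$ on every set of some countable exhaustion. The limits are then finite almost everywhere.

\subsection{Compactness of the macroscopic fields}

\begin{lemma}\label{lem:mom}
For every $T>0$, the sequence $(m_n)$ is relatively compact in $L^1((0,T)\times I)$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:ui} and the Dunford--Pettis theorem, $(f_n)$ is relatively weakly compact in $L^1((0,T)\times\calO)$. Hence $(\rho_n)$ is uniformly integrable. For $L>0$ and $K>1$, inequality \eqref{eq:split} gives
\[
|\calT\min\{f_n,L\}|=\one_{\{f_n<L\}}|Q_n|\le KL\rho_n+\frac{D_n}{\log K}.
\]
Since $(D_n)$ is bounded in $L^1$ and $K$ is arbitrary, the left side is uniformly integrable on compact sets.

Let $\psi\in\{1,v_1,v_2,v_3,|v|^2\}$ and $\zeta\in C_c^\infty((0,T)\times\calO)$. Apply Theorem \ref{thm:avg} to the functions $\zeta\psi\min\{f_n,L\}$, multiplied by a fixed cutoff in two dummy space variables. It shows that $\int\zeta\psi\min\{f_n,L\}\,\dv$ is relatively compact in $L^1((0,T)\times I)$. By Proposition \ref{prop:ui}, suitable choices of $\zeta$ and $L$ make these averages arbitrarily close to $\int\psi f_n\,\dv$ in $L^1$, uniformly in $n$.
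\end{proof}

\subsection{Ces\`aro limits and the boundary condition}

From now on we pass to subsequences without relabeling. By Lemma \ref{lem:mom}, we may assume that $m_n$ converges almost everywhere, and in $L^1((0,T)\times I)$ for every $T$. Next we apply Theorem \ref{thm:komlos} to the sequences $f_n$, $f_n^+$, $J_b[f_n^+]$, and $\ell\mapsto\int_\ell D_n\,\ds$. The required bounds are \eqref{eq:energy} and \eqref{eq:ent}; for the last sequence we use them on the set of flights that end before time $T$. We obtain
\begin{equation}\label{eq:komlos}
\ov f_N\to f,\qquad\ov f_N^+\to\phi,\qquad J_b[\ov f_N^+]\to J_b^*,\qquad\sup_N\int_\ell\ov D_N\,\ds<\infty
\end{equation}
almost everywhere on the respective spaces, with finite limits. These properties persist along further subsequences.

By Proposition \ref{prop:ui}, $\ov f_N\to f$ in $L^1(0,T;X)$. Hence the limit of $m_n$ is $m_f$. Where $\rho_f>0$, we have $m_f\in\calU$, so $\chi_n(m_n)=1$ for large $n$. Where $\rho_f=0$, we have $0\le a_n\le\rho_n\to0$. Thus
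\begin{equation}\label{eq:coef}
a_n\to\rho_f\quad\text{a.e.},\qquad M_n\to M[f]\quad\text{a.e. on }\{\rho_f>0\}.
\end{equation}
Since $a_n\le\rho_n$, we also have $a_n\to\rho_f$ in $L^1((0,T)\times I)$ for every $T$. After a last extraction, Fubini's theorem gives
\begin{equation}\label{eq:coefl}
\int_\ell|a_n-\rho_f|\,\ds\to0\quad\text{for almost every flight }\ell.
\end{equation}

\begin{lemma}\label{lem:bdry}
We have $\ov f_N^-\to g+\calR\phi$ almost everywhere, and $\scrB[\phi]\le\liminf_N\scrB[\ov f_N^+]$ for almost every $t$.
\end{lemma}

\begin{proof}
In case \textbf{(In)}, the first claim is trivial and the second is Fatou's lemma. Consider \textbf{(Max)}. By the convexity of $\scrB$, \eqref{eq:ent}, and Fatou's lemma, $\liminf_N\scrB[\ov f_N^+(t)]$ is finite for almost every $t$. Fix such a $t$ at which the two boundary limits in \eqref{eq:komlos} also hold. Along a subsequence of $N$ that depends on $t$,
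\[
\int h\Big(\frac{(\ov f_N^+)_b}\frkM\Big)\dd\mu=\scrE_b[\ov f_N^+]+h(J_b[\ov f_N^+])
\]
stays bounded. Since $h$ is superlinear and $\mu$ is finite, Vitali's theorem shows that $J_b[\ov f_N^+]\to J_b[\phi]$ along this subsequence. Hence $J_b^*(t)=J_b[\phi(t)]$, and the whole sequence of fluxes converges to this value. The first claim now follows from $\ov f_N^-=\calR\ov f_N^+$. The second follows from Fatou's lemma for $\int h(\cdot/\frkM)\,\dd\mu$ and the continuity of $h$.
\end{proof}

\subsection{Passage to the limit along a flight}

The next lemma concerns scalar functions of one variable. It assumes no equi-integrability of the gain terms $a_nM_n$.

\begin{lemma}\label{lem:ode}
Let $y_n\ge0$ be absolutely continuous solutions of $y_n'=a_n(M_n-y_n)$ on $[0,\tau]$, where $a_n,M_n\ge0$. Put $d_n=\int_0^\tau d(a_ny_n,a_nM_n)\,\ds$, and assume that
\[
a_n\to a\ \text{in }L^1,\qquad M_n\to M<\infty\ \text{a.e. on }\{a>0\},\qquad\ov y_N(0)\to y_*<\infty,\qquad B:=\sup_N\ov d_N<\infty.
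\]
Then $aM\in L^1(0,\tau)$, and $\ov y_N(s)\to y(s)$ for every $s\in[0,\tau]$. Here $y$ is the absolutely continuous solution of $y'=a(M-y)$ with $y(0)=y_*$.
\end{lemma}

\begin{proof}
Fix $s$. On $[0,s]$, the functions $w_n(r)=\exp(-\int_r^sa_n)\le1$ converge uniformly to $w(r)=\exp(-\int_r^sa)>0$. For $L>0$, define
\[
y_n^L=w_n(0)y_n(0)+\int_0^sw_na_n\min\{M_n,L\}\,\dd r,\qquad y^L=w(0)y_*+\int_0^swa\min\{M,L\}\,\dd r.
\]
By \eqref{eq:ces} and dominated convergence, $\ov{y}_N^L\to y^L$.

Since $(w_ny_n)'=w_na_nM_n\ge0$, we have $w_n(r)y_n(r)\le y_n(s)$ for $r\le s$. Combining this with \eqref{eq:split}, we find for every $K>1$ that
\[
0\le y_n(s)-y_n^L\le\int_0^sw_na_nM_n\one_{\{M_n>L\}}\,\dd r\le Ky_n(s)\int_0^\tau a_n\one_{\{M_n>L\}}\,\dd r+\frac{d_n}{\log K}.
\]
As $n\to\infty$, the upper limit of the last integral is at most $\int_0^\tau a\one_{\{M\ge L\}}\,\dd r$. This is less than $K^{-2}$ for all large $L$. For such $L$ and all large $n$, it follows that
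\[
y_n^L\le y_n(s)\le\frac K{K-1}\Big(y_n^L+\frac{d_n}{\log K}\Big).
\]
Taking Ces\`aro means gives
\[
y^L\le\liminf_{N\to\infty}\ov y_N(s)\le\limsup_{N\to\infty}\ov y_N(s)\le\frac K{K-1}\Big(y^L+\frac B{\log K}\Big).
\]
The last inequality, for one value of $L$, shows that the upper limit is finite. The first then bounds $y^L$ uniformly in $L$, and the choice $s=\tau$ yields $aM\in L^1$. By Duhamel's formula, $y^L\uparrow y(s)$. We conclude by letting $L\to\infty$ and then $K\to\infty$.
\end{proof}

The hypotheses of Lemma \ref{lem:ode} hold on almost every flight, by \eqref{eq:komlos}, \eqref{eq:coef}, \eqref{eq:coefl}, and Lemma \ref{lem:bdry}. The value $y_*$ is given by $f_0$ if the flight starts at time zero, and by $g+\calR\phi$ if it starts at a wall. So $\ov f_N$ converges at \emph{every} point of almost every flight, endpoints included. We take this limit as the representative of $f$. It is absolutely continuous on almost every flight, and $f^+=\phi$ by \eqref{eq:komlos}. Therefore
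\begin{equation}\label{eq:mild}
\calT f=\rho_f(M[f]-f)\ \text{ along a.e. flight},\qquad f(0)=f_0,\qquad f^-=g+\calR f^+.
\end{equation}
Moreover, Proposition \ref{prop:ui} gives
\begin{equation}\label{eq:everyt}
\ov f_N(t)\to f(t)\quad\text{a.e. in $\calO$ and in $X$, for every }t\ge0.
\end{equation}
By \eqref{eq:energy}, Fatou's lemma, and \eqref{eq:contr}, the traces $\jv^2f^\pm$ are integrable on bounded time intervals.

\subsection{Global balances, entropy inequalities, and conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to read off the stated properties from \eqref{eq:mild} and \eqref{eq:everyt}.

\medskip\noindent$\bullet$ (Balance laws)
In case \textbf{(In)}, formula \eqref{eq:green} shows that each $f_n$, and hence each $\ov f_N$, satisfies \eqref{eq:bal}. The bulk term converges by \eqref{eq:everyt}. The outgoing term converges by \eqref{eq:komlos} and Proposition \ref{prop:ui}. In case \textbf{(Max)}, the operator $\calR$ preserves the mass flux. So $f_n(t)$ has the same mass as $f_0$, and by \eqref{eq:everyt} so does $f(t)$. In both cases $f\in L^\infty(0,\infty;L^1(\calO))$.

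\medskip\noindent$\bullet$ (Entropy inequalities)
Almost everywhere on $\{\rho_f>0\}$, the Ces\`aro means of $a_nf_n$ and $a_nM_n$ converge to $\rho_ff$ and $\rho_fM[f]$, by \eqref{eq:ces} and \eqref{eq:coef}. Since $d$ is convex and lower semicontinuous, $D[f]\le\liminf_N\ov D_N$ there. The same bound holds on $\{\rho_f=0\}$, where $D[f]=0$.

Now average \eqref{eq:ent} over $n\le N$ and use the convexity of $\eta$ and $\scrB$. Fatou's lemma, \eqref{eq:everyt}, and Lemma \ref{lem:bdry} give, for every $t\ge0$,
\begin{equation}\label{eq:entlim}
\iint_\calO\eta(f(t))\,\dx\dv+\int_0^t\scrD[f]\,\ds+\int_0^t\scrB[f^+]\,\ds\le H(t).
\end{equation}
In case \textbf{(Max)}, write $\eta(z)=z\log(z/\frkM)-z+\frkM$. Mass conservation turns \eqref{eq:entlim} into \eqref{eq:entmax}. In case \textbf{(In)}, write $\eta(z)=z\log z-(1+\log\frkM)z+\frkM$. The linear terms cancel by \eqref{eq:bal}, because $1+\log\frkM$ is a combination of $1$ and $|v|^2$. The terms $\frkM$ contribute equally to both sides. This proves \eqref{eq:entin}.

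\medskip\noindent$\bullet$ (Renormalized formulation)
By \eqref{eq:split} with $K=3$,
\[
\frac{\rho_f|M[f]-f|}{1+f}\le3\rho_f+D[f].
\]
By \eqref{eq:entlim}, the right side is integrable on compact subsets of $[0,\infty)\times\ov\calO$. Let $\beta\in\frkB$ and let $\varphi$ be a test function. The function $F=\beta(f)\varphi$ is absolutely continuous on almost every flight. By \eqref{eq:mild} and the chain rule,
\[
\calT F=\beta(f)\calT\varphi+\beta'(f)\rho_f(M[f]-f)\varphi,
\]
which is integrable. Formula \eqref{eq:green} for this $F$ is exactly \eqref{eq:ren}.

\medskip\noindent$\bullet$ (Continuity in time)
Extend $f$ by zero for $x\notin I$. The shifts $S_\tau F(x,v)=F(x+\tau v_1,v)$ form a strongly continuous group of isometries of $L^1(\R\times\R^3,\jv^2\dx\dv)$. If $t_k\to t$, continuity along flights gives $S_{t_k-t}f(t_k)\to f(t)$ almost everywhere. The functions $\jv^2S_{t_k-t}f(t_k)$ are uniformly integrable, by Proposition \ref{prop:ui} and \eqref{eq:everyt}. Hence the convergence holds in norm, and
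\[
\|f(t_k)-f(t)\|\le\|S_{t_k-t}f(t_k)-f(t)\|+\|f(t)-S_{t_k-t}f(t)\|\to0.
\]
Thus $f\in C([0,\infty);X)$.
\end{proof}

\begin{remark}
The supplementary statements about the solution in \cite{CS26} follow as well. The mild formula is \eqref{eq:mild} in integrated form. Proposition \ref{prop:therm} and Fatou's lemma give $\rho_f^2\theta_f\in L^1((0,T)\times I)$. The energy is bounded uniformly in time. In case \textbf{(In)} this follows from \eqref{eq:bal}. In case \textbf{(Max)} it follows from \eqref{eq:entlim} and Young's inequality $c|v|^2z\le\eta(z)+\frkM e^{c|v|^2}$, with $c>0$ small.
\end{remark}

\appendix

\section{Existence for the truncated collision frequency}\label{app}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
Fix $n$. Put $Y=L^1(\R^3,\jv^2\dv)$, $a(m)=\rho\chi_n(m)$ for $m=(\rho,j,E)$, and $k=\sup a$. We first check that
\[
Q(F)=a(m_F)(M[F]-F)
\]
is Lipschitz on the nonnegative cone of $Y$. The gain term is the composition of the bounded linear map $F\mapsto m_F$ with a compactly supported $C^1$ map from $\R^5$ to $Y$. For the loss term, take $F,G\ge0$. If $a(m_F)=a(m_G)=0$, there is nothing to estimate. Otherwise we may assume $a(m_F)\ne0$. Then $\|F\|_Y$ is bounded in terms of $n$, and the claim follows from
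\[
a(m_F)F-a(m_G)G=(a(m_F)-a(m_G))F+a(m_G)(F-G).
\]
Note also that $Q(0)=0$ and $Q(F)+kF\ge0$.

Take $W$, $C_0$, and $\kappa$ from Lemma \ref{lem:W}, and let $\lambda>C_0$. Let $\|\cdot\|$ denote the $L^1$ norm with weight $e^{-\lambda t}W$, on $(0,\infty)\times\calO$ or on $(0,\infty)\times\Sigma_\pm$. If $\calT U+kU=q$ along flights, then
\[
\calT(e^{-\lambda t}W|U|)\le e^{-\lambda t}W\big(|q|-(\lambda-C_0)|U|\big).
\]
Integrating along each flight and then over all flights, we get
\begin{equation}\label{eq:lin}
(\lambda-C_0)\|U\|+\|U^+\|\le\iint_\calO W|U(0)|\,\dx\dv+\|U^-\|+\|q\|.
\end{equation}

Consider nonnegative pairs $(F,\phi)$, with $F$ defined in the interior and $\phi$ on the outgoing boundary, for which the norm $(\lambda-C_0)\|F\|+\|\phi\|$ is finite. They form a complete metric space. Given such a pair, solve along each flight
\[
\calT U+kU=Q(F)+kF,\qquad U(0)=f_0,\qquad U^-=g+\calR\phi.
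\]
By \eqref{eq:lin} and \eqref{eq:contr}, the pair $(U,U^+)$ belongs to the same space. For two pairs, the same inequalities give
\[
(\lambda-C_0)\|U_1-U_2\|+\|U_1^+-U_2^+\|\le C_n\|F_1-F_2\|+\kappa\|\phi_1-\phi_2\|,
\]
where $C_n$ does not depend on $\lambda$. For $\lambda\ge C_0+2C_n$, the map $(F,\phi)\mapsto(U,U^+)$ is therefore a contraction. Its fixed point solves \eqref{eq:approx} on $(0,\infty)$ and has the stated integrability.
\end{proof}

\end{document}
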